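# Efficient isotropy tests and spectral estimates on a masked sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian random field on the sphere is observed once, outside a mask. We determine, in the high resolution limit, the smallest variance with which its angular power spectrum can be estimated and the largest power with which its isotropy can be tested. We construct procedures that attain both bounds when the spectrum is unknown and has no smoothness at all. The bounds come from a geometric formula: the Fisher information of the masked field is an average, over great circles, of the information in a stationary process observed on the unmasked arcs. For smooth spectra this proves the sky-fraction rule of cosmology for wide bands, and gives a different constant for single multipoles.

*Keywords:* asymptotic efficiency; cosmic variance; isotropy tests; missing data; spherical random fields; subsampling

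## 1. Introduction

Inference on the cosmic microwave background (CMB) rests on one realization of a spherical field, part of which is hidden by foreground emission. Two tasks are central: estimating the angular power spectrum $(C_l)$, and testing whether the field is isotropic. On the whole sphere the harmonic coefficients of an isotropic Gaussian field are independent, which makes both tasks tractable. A mask destroys this independence.

Baldi, Kerkyacharian, Marinucci and Picard [1] showed that needlet coefficients decorrelate at high frequency when $C_l$ is a smooth function of $l$. In [2] they obtained studentized isotropy tests by subsampling over Voronoi cells, and in their Section 5 they asked for tests that make the best possible use of the data. Needlet estimates of the spectrum were studied further by Faÿ and Guilloux [6] and by Durastanti, Lan and Marinucci [4], again under regularity assumptions. Khan and Olenko [11] recently gave isotropy tests that allow an arbitrary spectrum, but these need the harmonic coefficients of the whole sphere. We know of no proved efficiency bound for a masked sphere, even for a smooth spectrum.

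Cosmologists have well-tested approximations. The *sky-fraction rule* divides the full-sky variance $2C_l^2/(2l+1)$ by the observed fraction of the sphere (Scott *et al.* [14], Knox [12]). Unbiased estimators are obtained by undoing the effect of the mask (Szapudi *et al.* [15], Hivon *et al.* [10]). Likelihood-based quadratic estimators are available for a fiducial spectrum (Tegmark [16], Hanson and Lewis [9]). Their Fisher matrix has been approximated by treating the spectrum as locally constant (Efstathiou [5], Dahlen and Simons [3]).

In this paper we solve the efficiency problem for both tasks. The spectrum need only vary by a bounded factor over each octave. The observed region need only contain pairs of points at every distance, which holds whenever it covers more than half of the sphere. We find the exact local minimax variance for any linear combination of the $C_l$ in a needlet band, from one multipole to the whole band. We also find the exact power envelope against modulations of the power in position and direction. Both are attained without knowledge of the spectrum (Theorem 7).

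Without smoothness, distant cells need not decorrelate. For $C_l=(2+(-1)^l)l^{-3}$, antipodal needlet coefficients have limiting correlation $1/2$. What does decouple is the family of great circles, and this gives the information formula. Averaging along great circles is classical in spectral theory (Weinstein [18], Guillemin [8]). Here we apply it to the inverse of a masked covariance.

Attaining the bounds raises a second difficulty. A band near multipole $L$ has about $L^2$ modes and about $L$ unknown spectral values. The bias from estimating these values can therefore be as large as the standard deviation. We use sample splitting, as in Schick [13], with the subsample taken over azimuthal orders, that is, over bundles of great circles.

Section 2 gives the assumptions and some standard facts. Section 3 reduces traces on the sphere to traces on great circles. Section 4 states and proves the main theorem, and Section 5 gives explicit formulae and applications. The adaptive statistic is constructed in the Appendix.

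## 2. A review on isotropic fields and masks

Let $\mu$ be the uniform probability on $\mathbb S^2$ and $dg$ the Haar probability on $SO(3)$. Let $\{Y_{lm}\}$ be the real spherical harmonics, orthonormal for $\mu$, with azimuthal order $|m|$. Write $d_l=2l+1$, and let $\Pi_l$ be the projection on the harmonics of degree $l$. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$.

A function on $\mathbb S^2$ is identified with multiplication by it. A real sequence $y$ is identified with the *multiplier* $\sum_l y_l\Pi_l$. Its kernel is $\sum_l d_ly_lP_l(x\cdot x')$, where $P_l$ is the Legendre polynomial, and $\|y\|_2^2=\sum_l d_ly_l^2$. If $\eta$ is a function of the distance, $\eta y$ is the multiplier whose kernel is that of $y$ times $\eta$.

Let $\xi$ be white noise on the sphere. The isotropic Gaussian field with spectrum $C$ is $T=C^{1/2}\xi$. We allow $T$ to be a random distribution, so isotropic instrumental noise may be included in $C$. The data are the variables $\langle T,\varphi\rangle$, $\varphi\in C_c^\infty(D)$.

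***Condition 1.*** *The region $D\subset\mathbb S^2$ is open, $\mu(\partial D)=0$, and every $\theta\in[0,\pi]$ is the distance between two points of $D$.*

***Condition 2.*** *For some $M$, the spectrum belongs to the class $\mathcal C(M)$ of positive sequences such that $C_k\le MC_l$ whenever $\frac12\le\frac{k+1}{l+1}\le2$.*

For $x,x'$ at distance $\theta$, put
$$w_\varphi(\theta)=\int\varphi(gx)\varphi(gx')\,dg,\qquad w=w_{1_D}.$$
We extend these to even functions on $[-\pi,\pi]$. If $\varphi$ is smooth, then $w_\varphi=\sum_l\|\Pi_l\varphi\|_{L^2}^2P_l(\cos\theta)$ is a smooth function of $\cos\theta$. If $0\le\varphi\le1$, then $|w-w_\varphi|\le2\|1_D-\varphi\|_{L^1}$. Hence $w$ is continuous, and Condition 1 gives $\min w>0$.

***Remark 1.*** We have $w(0)=\mu(D)$ and $w\ge2\mu(D)-1$. The requirement on distances therefore holds if $\mu(D)>1/2$. It also holds if $D$ is connected and contains two antipodal points. Condition 2 covers every spectrum with $C_l\asymp(l+1)^{-\alpha}$, however irregular. It implies
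$$C_k/C_l\le M(1+|k-l|)^{\log_2M}.\tag{1}$$

Averaging an operator over rotations gives
$$\operatorname{Av}Q=\sum_l d_l^{-1}\operatorname{tr}(\Pi_lQ)\,\Pi_l .$$
This is the orthogonal projection of the Hilbert–Schmidt operators onto the multipliers. Averaging kernels shows that, for a multiplier $y$,
$$\operatorname{Av}(\varphi\,y\,\varphi)=w_\varphi y,\qquad \|1_D\,y\,1_D\|_2^2\ge(\min w)\|y\|_2^2 .\tag{2}$$

Fix $B>1$ and let $L\to\infty$ through the integers. For $i>0$ let
$$W_i=\{l:\ B^{-i}L\le l\le B^iL\},\qquad \Theta_i=\sum_{l\in W_i}\Pi_l .$$
When $L\approx B^j$, $W_1$ is the band of the needlets of level $j$. Define the *truncated spectrum* $c$ on $\mathbb Z$ by $c_k=C_{k'}$, where $k'$ is the point of $W_4$ nearest to $k$.

All our statements and procedures are equivariant under scaling of $T$, so in proofs we take $C_L=1$. Then $c$ lies between two positive constants, and we call the upper one $c^*$. All asymptotic bounds are uniform over $\mathcal C(M)$. A quantity is *negligible* if it is $O(L^{-n})$ for every $n$.

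**Lemma 2.** *Let $\varphi\in C^\infty(\mathbb S^2)$, let $\eta$ be a smooth function of $\cos\theta$, and let $n\ge1$.*

(a) *$\|\Pi_k\varphi\Pi_l\|=O((1+|k-l|)^{-n})$. If $E,E'$ project on two sets of azimuthal orders at distance $r$, then $\|E\varphi E'\|=O((1+r)^{-n})$.*

(b) *In the orthonormal basis $d_l^{-1/2}\Pi_l$, the map $y\mapsto\eta y$ has entries $O((1+|k-l|)^{-n})$.*

**Proof.** Approximate $\varphi$ or $\eta$ by a polynomial of degree less than $r$, with uniform error $O(r^{-n})$. Such a polynomial changes degrees and orders by less than $r$. □

By (1) and (a), $\|\Theta_i\varphi C^{\pm1/2}\|=O(1)$. Moreover, if $\rho$ is a multiplier of polynomial growth in $1+|l-L|$ that vanishes on $W_{i'}$, with $i'>i$, then
$$\|\rho\,\varphi\,\Theta_i\|_2\ \text{ is negligible.}\tag{3}$$

For a symmetric Hilbert–Schmidt operator $A$, let $\Delta(A)$ be the centered quadratic form $\langle\xi,A\xi\rangle-\operatorname{tr}A$, defined as an $L^2$ limit. Then $\mathbb E\Delta(A)\Delta(A')=2\operatorname{tr}(AA')$. The next lemma is standard and follows by diagonalization.

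**Lemma 3.** *Suppose that $\|A_L\|_2=O(1)$ and $\|A_L\|\to0$. Then $\Delta(A_L)$ is asymptotically normal, jointly for finitely many such sequences. The log-likelihood ratio of $N(0,I+A_L)$ to $N(0,I)$ is $\frac12\Delta(A_L)-\frac14\|A_L\|_2^2+o_P(1)$.*

## 3. The geometry of great circles

For $g\in SO(3)$ let $\gamma_g(\tau)=g(\cos\tau,\sin\tau,0)$ and $D_g=\{\tau:\gamma_g(\tau)\in D\}$. On $L^2(\mathbb R/2\pi\mathbb Z,d\tau/2\pi)$ we use the basis $e_k(\tau)=e^{ik\tau}$. We pair four kinds of operator $X$ on the sphere with operators $X_g$ on the circle.

- Multiplication by a fixed bounded function $f$ corresponds to multiplication by $f\circ\gamma_g$.
- A multiplier $y$, given by a sequence on $\mathbb Z$ bounded by a fixed constant, corresponds to $e_k\mapsto y_ke_k$.
- For a fixed even continuous function $q$ on $[-1,1]$, the operator $q:Y_{lm}\mapsto q(m/l)Y_{lm}$, with $0/0=0$, corresponds to the scalar $q(g_{33})$.
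- Let $R$ be the inverse of $1_Dc1_D$ on $L^2(D)$, extended by zero. It corresponds to $R_g$, the inverse of $1_{D_g}c1_{D_g}$ on $L^2(D_g)$, extended by zero.

A *word* $X$ is a fixed finite linear combination of products of such operators. Its counterpart $X_g$ is the same expression on the circle. A word is *$K$-banded* if it contains no $R$, all its functions are polynomials, and their degrees add up to at most $K$ in each product. It then changes frequencies by at most $K$, on the sphere and on every circle.

**Lemma 4.** *For every word $X$ and $\varepsilon>0$ there are $K$ and a $K$-banded word $X^\varepsilon$ such that*
$$\sup_{l\ge0}d_l^{-1}\|(X-X^\varepsilon)\Pi_l\|_2^2\le\varepsilon^2,\qquad \sup_{l\in\mathbb Z}\int\|(X-X^\varepsilon)_ge_l\|^2dg\le\varepsilon^2 .$$
*Neither $K$ nor the form of $X^\varepsilon$ depends on $L$ or on the values of the multipliers.*

**Proof.** For a function $f$, both $d_l^{-1}\|f\Pi_l\|_2^2$ and $\int\|f_ge_l\|^2dg$ equal $\|f\|_{L^2}^2$. The claim for functions follows from the density of polynomials. Multipliers and $q$ are $0$-banded. For a product, write
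$$X_1X_2-X_1^{\varepsilon'}X_2^\varepsilon=X_1(X_2-X_2^\varepsilon)+(X_1-X_1^{\varepsilon'})X_2^\varepsilon .$$
The first term contributes $O(\varepsilon)$. In the second, $X_2^\varepsilon$ maps frequency $l$ boundedly into at most $2K+1$ neighbouring frequencies. That term is therefore small once $\varepsilon'$ is small. Finally,
$$R=\frac1{c^*}\sum_{n\ge0}\big(1_D(I-c/c^*)1_D\big)^n1_D .$$
This series converges geometrically in norm, on the sphere and uniformly on all circles. □

**Lemma 5.** *Let $X$ be a word and $\varepsilon>0$. There are constants $K,K'$ with the following properties.*

(a) *If the multiplier $y$ is supported in an interval $J$, and $\Pi$ projects on the degrees at distance more than $K$ from $J$, then $\|\Pi Xy\|_2\le\varepsilon\|y\|_2$.*

(b) *Suppose $\|G\|\le1$ and $\|G\Pi_k\|_2^2\le\delta d_k$ for all $k\in W_2$. If $y$ is supported in $W_{3/2}$ and $L$ is large, then $\|GXy\|_2\le(\varepsilon+K'\sqrt\delta)\|y\|_2$.*

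**Proof.** For any operator $Z$ we have $\|Zy\|_2^2=\sum_ly_l^2\|Z\Pi_l\|_2^2$. Replacing $X$ by $X^\varepsilon$ therefore costs at most $\varepsilon\|y\|_2$. For (a), $\Pi X^\varepsilon y=0$. For (b),
$$\|GX^\varepsilon\Pi_l\|_2^2\le\|X^\varepsilon\|^2\sum_{|k-l|\le K}\delta d_k .\qquad\square$$

We write $\hat y_l=\sqrt{d_l}\,y_l$. The Hilbert–Schmidt norm of $\hat y$ on the circle is then $\|y\|_2$.

**Proposition 6.** *For words $X,X'$, uniformly over multipliers $y,y'$ supported in $W_2$,*
$$\operatorname{tr}(yXy'X')=\int\operatorname{tr}(\hat yX_g\hat y'X'_g)\,dg+o(\|y\|_2\|y'\|_2).$$

**Proof.** Let $u_l=\nu_l(x_1+ix_2)^l$, with $\nu_l>0$, be the harmonic of unit norm concentrated on the equator. Put $u_l^g=u_l\circ g^{-1}$. By Schur's lemma,
$$d_l^{-1}\operatorname{tr}(\Pi_lX)=\int\langle Xu_l^g,u_l^g\rangle\,dg .$$
Let $\iota_g$ be the isometry $e_l\mapsto u_l^g$, $l\ge0$. We claim that for a banded word
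$$\sup_g\|Xu_l^g-\iota_gX_ge_l\|\to0\qquad(l\to\infty).\tag{4}$$
It suffices to check this for each generator. For multipliers it is exact. For the coordinate functions, after a rotation, it follows from $\nu_l/\nu_{l+1}\to1$ and the identities
$$(x_1+ix_2)u_l=\frac{\nu_l}{\nu_{l+1}}u_{l+1},\qquad (x_1-ix_2)u_l=\frac{\nu_l}{\nu_{l-1}}(1-x_3^2)u_{l-1},\qquad \|x_3u_l\|^2=\frac1{2l+3}.$$

For $q$, note that $u_l^g$ has angular momentum $l$ about the axis of $\gamma_g$. The squared norms of its two transverse angular momenta add up to $l(l+1)-l^2=l$. Hence the angular momentum $J_3$ about the vertical axis satisfies $\|(J_3/l-g_{33})u_l^g\|\le l^{-1/2}$. Since $q$ is continuous, (4) follows.

By (4) and Lemma 4, every word satisfies
$$d_k^{-1}\operatorname{tr}(\Pi_kX)-\int\langle X_ge_k,e_k\rangle\,dg\to0\qquad(k\to\infty),\tag{5}$$
uniformly in its multipliers.

In the statement of the proposition, replacing $X$ by $X^\varepsilon$ changes each side by $O(\varepsilon\|y\|_2\|y'\|_2)$, by the Cauchy–Schwarz inequality. The left side becomes
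$$\sum_{|k-l|\le K}y_ky_l'\operatorname{tr}(\Pi_kX^\varepsilon\Pi_lX').$$
Apply (5) to the word $X^\varepsilon\Pi_lX'$ and use $d_k\sim\sqrt{d_kd_l}$. The total error is $o(\sum_{|k-l|\le K}d_k|y_ky'_l|)=o(\|y\|_2\|y'\|_2)$. Then let $\varepsilon\to0$. □

## 4. Asymptotics for efficient estimates and tests

The first problem is to estimate
$$\Psi(C)=\sum_{l\in W_1}a_lC_l ,$$
where the known weights $a\ne0$ may depend on $L$ in any way.

The second is to test $\lambda=0$ in the model
$$T^\lambda=T+\frac\lambda L\,\sigma\,b\,T,\qquad\sigma=fq .\tag{6}$$
Here $f\in C^\infty(\mathbb S^2)$, the operator $q$ is as in Section 3, and $b$ is the multiplier $b(l/L)$. The function $b$ is continuous, non-negative, not identically zero, and supported in $[B^{-1},B]$.

The choice $q=1$ gives a modulation of the power across the sky, such as the dipole model for hemispherical asymmetry (Gordon *et al.* [7]). The choice $f=1$ gives diagonal anisotropy of the kind considered in [11]. On the circle $\gamma_g$, the operator $\sigma$ acts as multiplication by
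$$\sigma_g(\tau)=f(\gamma_g(\tau))\,q(g_{33}).$$
We assume that $\sigma_g(0)$ is not constant on $\{g:0\in D_g\}$.

Put $\beta=bc$. For real $t$ and real sequences $y$ supported in $W_2$, define
$$\mathcal I(t,y)=\frac12\int\operatorname{tr}\Big[\Big(R_g\big(t(\sigma_g\hat\beta+\hat\beta\sigma_g)+\hat y\big)\Big)^2\Big]dg .\tag{7}$$
Up to normalization, the integrand is the Fisher information of a stationary process on the circle, observed on $D_g$, in the indicated direction. Let
$$V_L=\sup_y\Big\{2\sum_la_ly_l-\mathcal I(0,y)\Big\},\qquad I_L=\inf_y\mathcal I(1,y).\tag{8}$$
Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Theorem 7.** *Assume Condition 1. There are statistics $\widehat\Psi_L$ and $Z_L$, computed from the data and an independent randomization, which do not depend on $C$ or $M$. For every $M$ and every sequence of spectra $C=C^{(L)}\in\mathcal C(M)$, the following hold as $L\to\infty$.*

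(a) *$(\widehat\Psi_L-\Psi(C))/\sqrt{V_L}\to_dN(0,1)$.*

(b) *No estimator does better. There are spectra $C^t$ with $\Psi(C^t)=\Psi(C)+t\sqrt{V_L}$ and $\sup_l|C_l^t/C_l-1|\to0$, uniformly for bounded $t$, such that for all estimators $\widetilde\Psi_L$ and all bounded, continuous, non-decreasing $\ell$,*
$$\lim_{\tau\to\infty}\liminf_{L\to\infty}\sup_{|t|\le\tau}\mathbb E_{C^t}\,\ell\Big(\frac{|\widetilde\Psi_L-\Psi(C^t)|}{\sqrt{V_L}}\Big)\ge\mathbb E\,\ell(|N(0,1)|).$$

(c) *We have $I_L\asymp L^2$. In the model (6), for every fixed $\lambda\in\mathbb R$,*
$$Z_L-\lambda\sqrt{I_L}/L\to_dN(0,1).$$

(d) *No test does better. Suppose that the supremum over $\mathcal C(2M)$ of the size of a test is at most $\alpha+o(1)$. Then its power in the model (6), for fixed $\lambda>0$, is at most*
$$\Phi\big(\lambda\sqrt{I_L}/L-z_\alpha\big)+o(1).$$

***Remark 8.*** Since the sequence of spectra is arbitrary, (a) and (c) hold uniformly over $\mathcal C(M)$. Thus $\{Z_L>z_\alpha\}$ has asymptotic level $\alpha$ uniformly, and attains the bound in (d) for every spectrum at once. The bounds (b) and (d) apply to all procedures, including those that use the field on $D$ at infinite resolution.

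We treat the two problems together, with the following notation.

- For estimation, $H=0$, $\mathbf a_l=a_l/d_l$ and $N=\|\mathbf a\|_2$. Then $\Psi(C)=\operatorname{tr}(\mathbf aC)$.
- For testing, $H=\sigma\beta+\beta\sigma^*$, $\mathbf a=0$ and $N=L$.

On Hilbert–Schmidt multipliers define $\mathcal Jy=\operatorname{Av}(RyR)$. This map is bounded and self-adjoint. Since $R\ge1_D/c^*$, (2) gives
$$\operatorname{tr}(y\,\mathcal Jy)=\|R^{1/2}yR^{1/2}\|_2^2\ge(c^*)^{-2}(\min w)\|y\|_2^2 .\tag{9}$$
We may therefore set
$$Y=\mathcal J^{-1}\big(\mathbf a-\operatorname{Av}(RHR)\big),\qquad Q=R(H+Y)R,\qquad A=c^{1/2}Qc^{1/2}.\tag{10}$$
Then $\operatorname{Av}Q=\mathbf a$. Since $RcR=R$,
$$\|A\|_2^2=\operatorname{tr}\big(Q(H+Y)\big)=\operatorname{tr}(QH)+\operatorname{tr}(\mathbf aY).\tag{11}$$
Put $Y^\circ=\Theta_{3/2}Y$.

**Lemma 9.** (a) *$\|Y\|_2=O(N)$ and $\|Y-Y^\circ\|_2=o(N)$.*

(b) *$\|A\|_2\asymp N$ and $\|A\|=o(N)$. In the estimation problem $V_L\sim2\|A\|_2^2$, and in the testing problem $I_L\sim\frac12\|A\|_2^2$.*

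(c) *As a function of $c$, ranging between fixed positive bounds, $Q$ is Lipschitz from the supremum norm to $\|\cdot\|_2$, with constant $O(N)$.*

**Proof.** The bound on $\|Y\|_2$ and part (c) follow from (9) and the resolvent identity.

The average commutes with multiplication by $\Pi_l$. By Lemma 5(a), $\operatorname{Av}(RHR)$ is therefore supported within a bounded distance of $W_1$, up to an error $\varepsilon N$. Likewise, $\mathcal J$ enlarges the support of a multiplier by a bounded amount, up to a relative error $\varepsilon$. By (9), $\mathcal J^{-1}$ is uniformly approximated by polynomials in $\mathcal J$. This proves (a).

Since $\|Y^\circ\|=O(N/\sqrt L)$, and $\|H\|=O(1)$ in the testing problem, we obtain $\|A\|=o(N)$.

Let $\mathcal I^\circ(t,y)=\frac12\operatorname{tr}[(R(tH+y))^2]$. Use $\mathcal I^\circ$ in (8), with no restriction on the support of $y$. The extrema are then $2\|A\|_2^2$ and $\frac12\|A\|_2^2$, attained at $2Y$ and $Y$ respectively. By (a), restricting $y$ to $W_2$ changes them by $o(N^2)$. On $W_2$, Proposition 6 gives
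$$\mathcal I(t,y)-\mathcal I^\circ(t,y)=o(t^2L^2+\|y\|_2^2).$$
By (9), only $\|y\|_2=O(N)$ matters in either version of (8). Hence $V_L=2\|A\|_2^2+o(N^2)$ and $I_L=\frac12\|A\|_2^2+o(N^2)$.

It remains to bound $\|A\|_2$ from below. For estimation, $\|Q\|_2\ge\|\operatorname{Av}Q\|_2=N$. For testing, put
$$k(\theta)=\sum_l\hat\beta_le^{il\theta},\qquad v(\theta)=\min_{z\in\mathbb C}\int1_{D_g}(0)1_{D_g}(\theta)\,|\sigma_g(0)+\sigma_g(\theta)-z|^2dg .\tag{12}$$
The function $v$ is even and continuous, and $v(0)>0$ by our assumption on $\sigma$. The kernel of $\sigma_g\hat\beta+\hat\beta\sigma_g+\hat y$ is $(\sigma_g(\tau)+\sigma_g(\tau'))k(\tau-\tau')$ plus a function of $\tau-\tau'$. Since $R_g\ge1_{D_g}/c^*$ and Haar measure is invariant under shifts of $\tau$,
$$\mathcal I(1,y)\ge\frac1{2(c^*)^2}\int_{-\pi}^\pi|k(\theta)|^2v(\theta)\frac{d\theta}{2\pi}.$$
As $\beta\ge0$, we have $|k(\theta)|\gtrsim L^{3/2}$ for $|\theta|\le1/(BL)$. Thus $I_L\gtrsim L^2$. □

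The operator $Q$ depends on the unknown spectrum. The next result shows that the corresponding quadratic form can nevertheless be reproduced from the data. It is proved in the Appendix.

**Proposition 10.** *There are statistics $S$ and $\tilde c$, not depending on $C$ or $M$, such that for the field $T=C^{1/2}\xi$*
$$S=\operatorname{tr}(\mathbf aC)+\Delta(A)+o_P(N),\qquad\|\tilde c-c\|_\infty=o_P(1).$$

For the lower bounds, we modify the covariance where it cannot be observed.

**Proposition 11.** *There is a symmetric operator $A'$ with $\|A'-A\|_2=o(N)$ such that $C^{1/2}A'C^{1/2}$ and $H+Y^\circ$ define the same bilinear form on $C_c^\infty(D)$.*

**Proof.** Let $U=H+Y^\circ$ and $\Gamma=cR$, so that $1_D(I-\Gamma)=0$. Take a smooth function $0\le\zeta\le1$ that vanishes on $D$, and set
$$\Gamma'=I-\zeta\Theta_2(I-\Gamma),\qquad A'=C^{-1/2}\Gamma'U\Gamma'^*C^{-1/2}.$$
For $\varphi\in C_c^\infty(D)$ we have $\Gamma'^*\varphi=\varphi$, so the two forms agree.

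The operator $U$ is a sum of terms $XyX'^*$, with $X,X'\in\{I,\sigma\}$, $y$ supported in $W_{3/2}$ and $\|y\|_2=O(N)$. By (3), replacing $C$ by $c$ in the definition of $A'$ changes it by $N$ times a negligible amount. Next,
$$\Gamma'-\Gamma=(1_{D^c}-\zeta)(I-\Gamma)+\zeta(I-\Theta_2)(I-\Gamma).$$
Apply Lemma 5(b) with $G=1_{D^c}-\zeta$, and with $G=I-\Theta_2$. This gives
$$\|\Gamma'U\Gamma'^*-\Gamma U\Gamma^*\|_2\le(\omega+o(1))N,$$
where $\omega\to0$ as $\|1_{D^c}-\zeta\|_{L^2}\to0$. Finally,
$$c^{-1/2}\Gamma U\Gamma^*c^{-1/2}=c^{1/2}RURc^{1/2},$$
which is within $o(N)$ of $A$ by Lemma 9(a). Since $\mu(\partial D)=0$, we can let $\zeta$ tend to $1_{D^c}$ sufficiently slowly with $L$. □

**Proof of Theorem 7.** By passing to subsequences, we may assume that all bounded numerical sequences below converge.

(a) Take $\widehat\Psi_L=S$, and apply Proposition 10 and Lemmas 3 and 9.

(b) By (11), $\operatorname{tr}(\mathbf aY^\circ)=\|A\|_2^2$. Put
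$$C^t=C+t\sqrt{V_L}\,Y^\circ/\|A\|_2^2 .$$
Then $\Psi(C^t)$ has the stated value, and $\sup_l|C^t_l/C_l-1|=O(|t|L^{-1/2})$. By Proposition 11, the data have the same law as the restriction to $D$ of a Gaussian field with covariance
$$C^{1/2}\big(I+t\sqrt{V_L}\,A'/\|A\|_2^2\big)C^{1/2}.$$
By Lemmas 3 and 9, this family on the whole sphere is locally asymptotically normal with information $1$. The Hájek–Le Cam local asymptotic minimax theorem ([17], Theorem 3.11.5) says that, in such a family, the local minimax risk for estimating $t$ is at least that of a standard normal error. This is (b).

(c) Let $\tilde A$ be the operator (10) computed from $\tilde c$, and put $Z_L=S/(\sqrt2\|\tilde A\|_2)$. When $\lambda=0$, Lemma 9 and Proposition 10 give
$$Z_L=\Delta(A)/(\sqrt2\|A\|_2)+o_P(1).$$
Let $G=C^{-1/2}\sigma bC^{1/2}$, so that $\|G\|=O(1)$ and $\|G\|_2=O(L)$. The covariance of $C^{-1/2}T^\lambda$ is
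$$I+\frac\lambda L(G+G^*)+\frac{\lambda^2}{L^2}GG^*.\tag{13}$$
The last term has Hilbert–Schmidt norm $O(1/L)$. Also $G+G^*=C^{-1/2}HC^{-1/2}$, which differs negligibly from $c^{-1/2}Hc^{-1/2}$ by (3).

By Lemma 3, $Z_L$ and the log-likelihood ratio of $T^\lambda$ to $T$ are jointly asymptotically normal. By (11), their asymptotic covariance is
$$\frac\lambda L\,\frac{\operatorname{tr}(QH)}{\sqrt2\|A\|_2}=\frac{\lambda\|A\|_2}{\sqrt2L}=\frac{\lambda\sqrt{I_L}}L+o(1).$$
Le Cam's third lemma gives (c).

(d) Dropping the last term of (13) changes the law by $o(1)$ in total variation. We may therefore take the covariance under the alternative to be
$$C+\frac\lambda LH=C^0+\frac\lambda L(H+Y^\circ),\qquad C^0=C-\frac\lambda LY^\circ .$$
Here $\sup_l|C^0_l/C_l-1|=O(L^{-1/2})$, so $C^0\in\mathcal C(2M)$ for large $L$.

By Proposition 11, a test based on $D$ is also a test on the whole sphere between the covariances $C^0$ and $C^0+\frac\lambda LC^{1/2}A'C^{1/2}$. By Lemma 3, their log-likelihood ratio is asymptotically $N(-s^2/2,s^2)$ under the first, with
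$$s^2=\frac{\lambda^2}{2L^2}\|A\|_2^2+o(1)=\frac{\lambda^2I_L}{L^2}+o(1).$$
The Neyman–Pearson lemma completes the proof. □

## 5. Discussion and statistical applications

The bounds become explicit when the spectrum varies slowly. This is the case under the regularity condition of [2], provided the profiles there are bounded below. The competing procedures are still required to cope with all spectra in Condition 2.

**Corollary 12.** *Suppose in addition that $\max_{l\in W_4}|C_{l+1}/C_l-1|\to0$. Then*
$$V_L\sim2\int_{-\pi}^\pi\Big|\sum_l\frac{a_lC_l}{\sqrt{2l+1}}e^{il\theta}\Big|^2\frac{d\theta}{2\pi\,w(\theta)},\qquad I_L\sim\frac{v(0)}2\sum_l(2l+1)\,b^2(l/L),\tag{14}$$
*with $v$ as in (12). If $q=1$, then $v(0)=4\int_D(f-\bar f_D)^2d\mu$, where $\bar f_D$ is the mean of $f$ on $D$.*

**Proof.** By Lemma 4, the entries of a word near frequency $l$ depend, up to an error $\varepsilon$, on boundedly many neighbouring values of $c$, and they do so continuously. We may therefore replace $R_g$ by $C_l^{-1}1_{D_g}$ in these entries. Put
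$$k_0(\theta)=\sum_l\hat b_le^{il\theta},\qquad h(\theta)=\sum_l(\hat y_l/C_l)e^{il\theta}.$$
Up to $o(t^2L^2+\|y\|_2^2)$, we obtain
$$\mathcal I(t,y)=\frac12\iint1_{D_g}(0)1_{D_g}(\theta)\,\big|t(\sigma_g(0)+\sigma_g(\theta))k_0(\theta)+h(\theta)\big|^2dg\,\frac{d\theta}{2\pi}.$$

For $t=0$ this is $\frac12\int w|h|^2d\theta/2\pi$. Optimizing over $h$ gives the first formula. The restriction to $W_2$ has no effect in the limit, because $1/w$ is a uniform limit of trigonometric polynomials.

For $t=1$, minimizing over $h(\theta)$ pointwise gives $\frac12\int|k_0|^2v\,d\theta/2\pi$. Since $b$ is continuous, the mass of $|k_0|^2$ concentrates at $\theta=0$. The minimum is thus asymptotically attained by a constant multiple of $k_0$, which is admissible. This gives the second formula. □

For a band power whose width tends to infinity, the trigonometric sum in (14) concentrates at $\theta=0$. Hence
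$$V_L\sim\frac1{\mu(D)}\sum_l\frac{2a_l^2C_l^2}{2l+1}.$$
This proves the sky-fraction rule, as both a lower bound and an attainable variance. For a single multipole the answer is different:
$$V_L\sim\frac{2C_L^2}{2L+1}\cdot\frac1\pi\int_0^\pi\frac{d\theta}{w(\theta)} .$$
This is consistent with the approximate Fisher matrices of [3, 5].

For example, suppose that a thin equatorial strip of area $\delta$ is removed. Then $w=1-2\delta+w_{1_{D^c}}$. The mean of the last term over $[0,\pi]$ is the mean square of the masked fraction of a great circle, which is $o(\delta)$. The variance is therefore inflated by $1+2\delta+o(\delta)$, and the loss is twice what the sky-fraction rule predicts.

For irregular spectra the great circles enter individually. Suppose that $C_L=s$ and that all other $C_l$ equal $1$. Let $p_g$ be the observed fraction of $\gamma_g$. A rank-one inversion in (7) shows that the information for $\log C_L$, the other values being known, is
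$$\frac{2L+1}2\int\Big(\frac{sp_g}{1-p_g+sp_g}\Big)^2dg .$$
As $s\to\infty$, the integral tends to the proportion of great circles that meet $D$. As $s\to0$, it tends to the proportion that lie in $D$ up to a null set. Sharp peaks and sharp dips are thus affected very differently by the same mask.

For hemispherical asymmetry, suppose that $D=-D$, that $f$ is odd and that $q=1$. The shift $\tau\mapsto\tau+\pi$ commutes with $R_g$ and with all multipliers, and it changes the sign of $\sigma_g$. The cross term in (7) then vanishes, so $I_L=\mathcal I(1,0)$. In this case ignorance of the spectrum costs no power, however irregular the spectrum is.

The requirement on distances in Condition 1 is nearly necessary for estimation.

**Proposition 13.** *Suppose that the distances between points of $D$ omit an interval of $(0,\pi)$. There is $\varepsilon>0$ such that, for large $L$ and every $C\in\mathcal C(M)$, some $C'\in\mathcal C(2M)$ with $C'_L\ge(1+\varepsilon)C_L$ gives the same law on $D$. In particular, $C_L$ has no uniformly consistent estimator.*

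**Proof.** Take a smooth $\eta\ge0$, not identically zero, supported in the omitted interval, and put $y=\eta\Pi_L$. The kernel of $y$ vanishes on $D\times D$. The classical asymptotics of $P_L$ give $y_L\to\pi^{-1}\int_0^\pi\eta\,d\theta>0$. By (1) and Lemma 2(b), $\sup_kC_L|y_k|/C_k$ is bounded. Take $C'=C+\varepsilon'C_Ly$ with $\varepsilon'$ small. □

Several questions remain. We have not treated isotropy tests on regions that omit some distances, where the spectrum is only partly identified. Nor have we treated pixelized data, position-dependent noise or non-Gaussian fields. The results are asymptotic, and we make no claim about the finite-sample accuracy or the computational cost of the statistic below.

## 6. Appendix: Proof of Proposition 10

Fix $\varphi\in C_c^\infty(D)$ with $0\le\varphi\le1$ and $\min w_\varphi\ge\frac12\min w$. The field $F=\varphi T$ is observed. Until the last step, the $O$ and $o$ terms may depend on $\varphi$. We write $\omega(\varphi)$ for a quantity, independent of $L$, that tends to zero with $\|1_D-\varphi\|_{L^2}$. All bounds on random quantities hold with probability tending to one.

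### 6.1. Subsampling the azimuthal orders

Divide the orders $|m|=0,1,2,\dots$ into consecutive blocks of length $\lceil\sqrt L\rceil$. Mark each block that meets $[0,B^5L]$ independently, with probability $p=L^{-1/8}$. Define three projections:

- $E_0$, on the marked blocks;
- $E_1$, on the marked blocks and their neighbours;
- $\chi$, on the blocks at least three steps away from every marked block.

These commute with each other and with all multipliers. There are $O(p\sqrt L)$ marked blocks, so
$$\|(I-\chi)\Pi_l\|_2^2=O(p\,d_l),\qquad l\in W_3 .\tag{15}$$
A whole block separates $E_0$ from $I-E_1$, and another separates $E_1$ from $\chi$. By Lemma 2(a) and (3), the norms
$$\big\|\Theta_5E_0\varphi(I-E_1)C^{1/2}\big\|_2,\qquad\big\|\Theta_3\chi\varphi\big(C^{1/2}-(I-E_1)c^{1/2}\big)\big\|_2\tag{16}$$
are negligible. Given the marks, $\Theta_5E_0F$ and $\Theta_3\chi F$ are therefore, up to negligible errors, functions of the independent noises $E_1\xi$ and $(I-E_1)\xi$.

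### 6.2. The preliminary estimate

For $l\in W_4$ let $\Omega_l=w_\varphi^{-1}(\Pi_l/d_l)$. By (2), $\operatorname{tr}(\varphi\Omega_l\varphi C)=C_l$. This identity underlies the unbiased estimator of [15]. By Lemma 2(b), the $k$th coefficient of $\Omega_l$ is $O(L^{-1}(1+|k-l|)^{-n})$ for every $n$. Define
$$\tilde C_l=p^{-1}\langle E_0\Theta_5F,\ \Omega_lE_0\Theta_5F\rangle=p^{-1}\sum_i\epsilon_iv_{il}.$$
Here $\epsilon_i$ indicates whether block $i$ is marked, and $v_{il}$ is the contribution of block $i$ to $\langle\Theta_5F,\Omega_l\Theta_5F\rangle$.

The mean of $\sum_iv_{il}$ differs negligibly from $C_l$. Its variance is $O(\|\Omega_l\|_2^2)=O(1/L)$, because $\|\Theta_5\varphi C^{1/2}\|=O(1)$. The sixth moment of a centered Gaussian quadratic form is bounded by a constant times the cube of its variance. A union bound gives
$$\max_{l\in W_4}\Big|\sum_iv_{il}-C_l\Big|=O(L^{-1/4}).$$

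The harmonic coefficients of $\Theta_5F$ have bounded variances, so their squares are all $O(\log L)$. Hence $v_{il}=O(L^{-1/2}\log L)$ uniformly. There are $O(\sqrt L)$ blocks, so Hoeffding's inequality, applied conditionally on $T$, gives
$$\max_{l\in W_4}\Big|\tilde C_l-\sum_iv_{il}\Big|=O(L^{-1/8}\log^2L).$$

Let $\tilde c$ be obtained from $\tilde C$ by the same truncation as $c$. Then $\|\tilde c-c\|_\infty=o(1)$. On the exceptional event that some $\tilde C_l\le0$, we set the statistics equal to zero.

Let $\tilde c'$ be computed in the same way with $E_1T$ in place of $T$. It is a function of the marks and of $E_1\xi$. By (16), $\|\tilde c-\tilde c'\|_\infty$ is negligible.

### 6.3. Removing the bias

Let $Q(\tilde c)$ be the operator (10) computed from $\tilde c$, and put
$$Q_0=\varphi\chi\Theta_2\,Q(\tilde c)\,\Theta_2\chi\varphi .$$
Up to an error $o(N)$, the operator $Q=Q(c)$ is a sum of terms $(RX)y(RX')^*$, with $X,X',y$ as in the proof of Proposition 11. Moreover,
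$$(I-\varphi\chi\Theta_2)R=(1_D-\varphi)R+\varphi(I-\chi\Theta_2)R .$$
Lemma 5(b), (15) and Lemma 9(c) therefore give
$$\|Q_0-Q\|_2\le(\omega(\varphi)+o(1))N .\tag{17}$$

To restore the correct mean, define for multipliers $y$
$$\mathcal By=\varphi\chi\Theta_3\,(w_\varphi^{-1}y)\,\Theta_3\chi\varphi,\qquad\mathcal Ty=y-\operatorname{Av}\mathcal By .$$
Both maps are bounded, uniformly in $L$ and $\varphi$. Put $r=\mathbf a-\operatorname{Av}Q_0$ and
$$\tilde Q=Q_0+\mathcal B\sum_{n=0}^{31}\mathcal T^nr,\qquad S=\langle T,\tilde QT\rangle .$$
We can write
$$\tilde Q=\varphi\chi\Theta_3\,Q'\,\Theta_3\chi\varphi,\qquad\|Q'\|_2=O(N).\tag{18}$$
Thus $S$ is a quadratic form in the observed vector $\Theta_3\chi F$. The operator $Q'$ is Lipschitz in $\tilde c$, with constant $O(N)$.

Summing the geometric series gives $\operatorname{Av}\tilde Q=\mathbf a-\mathcal T^{32}r$. By (2),
$$\mathcal Ty=\operatorname{Av}\big(\varphi(I-\chi\Theta_3)(w_\varphi^{-1}y)\varphi\big).$$
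By Lemma 2, all the multipliers $\mathcal T^nr$ and $w_\varphi^{-1}\mathcal T^nr$, $n\le32$, are supported in $W_{5/2}$, up to $N$ times a negligible error. By (15), each application of $\mathcal T$ therefore gains a factor $O(\sqrt p)=O(L^{-1/16})$, up to such an error. Hence
$$\|\mathcal Tr\|_2=o(N),\qquad\|\mathcal T^{32}r\|_2=O(L^{-2}N).$$

Since $r=\operatorname{Av}(Q-Q_0)$, (17) yields
$$\|\tilde Q-Q\|_2\le(\omega(\varphi)+o(1))N .\tag{19}$$

Next consider $\operatorname{tr}(\tilde Qc)-\operatorname{tr}(\mathbf ac)$. The degrees in $W_4$ contribute at most $\|c\Theta_4\|_2\|\mathcal T^{32}r\|_2=O(N/L)$. The other degrees contribute $N$ times a negligible amount, by (3) and (18). Since $\operatorname{tr}(\mathbf ac)=\operatorname{tr}(\mathbf aC)$,
$$\operatorname{tr}(\tilde Qc)=\operatorname{tr}(\mathbf aC)+o(N).\tag{20}$$

### 6.4. Conclusion

Let $\tilde Q_1$ be built from $\tilde c'$ instead of $\tilde c$. It also satisfies (18)–(20). Put
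$$\tilde A_1=(I-E_1)c^{1/2}\tilde Q_1c^{1/2}(I-E_1),\qquad A_1=(I-E_1)A(I-E_1).$$
By (16), the separation of $\chi$ from $E_1$, and the Lipschitz bound on $Q'$,
$$S=\langle\xi,\tilde A_1\xi\rangle+o(N),\qquad\operatorname{tr}\tilde A_1=\operatorname{tr}(\mathbf aC)+o(N),\qquad\|\tilde A_1-A\|_2\le(\omega(\varphi)+o(1))N .$$
The operator $A_1$ is the orthogonal projection of $A$ on a subspace that contains $\tilde A_1$. Hence
$$\|\tilde A_1-A_1\|_2^2+\|A_1-A\|_2^2=\|\tilde A_1-A\|_2^2 .$$

Given the marks and $E_1\xi$, the operators $\tilde A_1$ and $A_1$ are fixed, and they act only on the independent noise $(I-E_1)\xi$. So $\langle\xi,\tilde A_1\xi\rangle-\operatorname{tr}\tilde A_1-\Delta(A_1)$ has conditional mean zero and conditional variance $2\|\tilde A_1-A_1\|_2^2$. Given the marks alone, $\Delta(A_1)-\Delta(A)$ has mean zero and variance $2\|A_1-A\|_2^2$. By Chebyshev's inequality, for every $\varepsilon>0$,
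$$\mathbb P\big(|S-\operatorname{tr}(\mathbf aC)-\Delta(A)|>\varepsilon N\big)\le\omega(\varphi)/\varepsilon^2+o(1),$$
uniformly over $\mathcal C(M)$ and over the weights $a$.

Finally, take $\varphi_j\to1_D$ in $L^2$. Choose $L_j\uparrow\infty$ so that, for $L\ge L_j$, $M\le j$ and $\varepsilon\ge1/j$, the $o(1)$ term above is at most $1/j$, and so is $\mathbb P(\|\tilde c-c\|_\infty>1/j)$. Use $\varphi_j$ for $L_j\le L<L_{j+1}$. The resulting statistics do not depend on $M$, and they satisfy Proposition 10. □
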